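# The ranks of regular polytopes for the finite simple classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite simple classical group of dimension $n$ is the automorphism group of an abstract regular polytope of every rank from $3$ to $n/2-O(1)$, and of no rank above $n+1$ when $n\ge17$. For $\mathrm{PSL}_n(q)$ with $n\ge17$, and $n$ odd or $q$ even, the highest rank is exactly $n-1$. The upper bounds hold for all string groups generated by involutions.

## 1. Introduction

A *string group generated by involutions* (SGGI) of length $r$ is a group with a generating sequence of involutions $\rho_0,\dots,\rho_{r-1}$ in which $\rho_i$ and $\rho_j$ commute for $|i-j|\ge2$. It is a *string C-group of rank $r$* if moreover
$$\langle\rho_i:i\in I\rangle\cap\langle\rho_i:i\in J\rangle=\langle\rho_i:i\in I\cap J\rangle\quad\text{for all }I,J.$$
String C-groups are exactly the automorphism groups of abstract regular polytopes [MS]. Let $\mathrm{rk}(G)$ be the set of ranks in which $G$ is a string C-group. The first two main questions in Leemans's survey [L] ask for $\mathrm{rk}(G)$ and its maximum, in particular for finite simple groups.

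### Previous results

* By work of Nuzhin, Mazurov and others, $3\in\mathrm{rk}(G)$ for all non-abelian finite simple groups outside a known list. This covers all simple classical groups of dimension at least $7$; see [B, Figure 1].
* For $n\ge5$, $\mathrm{rk}(\mathrm{Sym}(n))=\{3,\dots,n-1\}$ [FL1]. For $n\ge12$, $\mathrm{rk}(\mathrm{Alt}(n))=\{3,\dots,\lfloor(n-1)/2\rfloor\}$ [CFLM, FL2].
* Anzanello, Fernandes and Spiga [AFS] proved the bound $\lfloor3(n-1)/5\rfloor$ for independent SGGIs of $\mathrm{Alt}(n)$, $n\ge 9$.
* Several families of small Lie rank have been studied, including $\mathrm{PSL}_n(q)$ for $n\le4$, $\mathrm{PSp}_4(q)$ and $G_2(2^e)$; see [L, B, C].
* In unbounded dimension, $\mathrm{Sp}_n(2^e)$ with $e\ge2$ has every rank from $3$ to $n+1$. There are similar constructions for certain orthogonal groups generated by reflections, due to Monson–Schulte and Brooksbank–Ferrara–Leemans; see [BFL, BL].

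To my knowledge, the highest rank was not known for any family of simple classical groups of unbounded dimension. Nor was rank $4$ known to occur for $\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$ with $n$ large.

### New results

**Theorem A.** *Let $G$ be a non-abelian simple irreducible subgroup of $\mathrm{PGL}_n(\Bbbk)$, with $\Bbbk$ algebraically closed. Suppose that $G$ is an SGGI of length $r$. Then $r\le n+4$. If $n\ge17$, then $r\le n+1$, and $r\le n-1$ unless the derived group of the preimage of $G$ in $\mathrm{GL}_n(\Bbbk)$ preserves a non-degenerate bilinear form.*

**Theorem B.** *Let $n\ge5$, and suppose that $-1$ is an $n$-th power in $\mathbb F_q$, as holds whenever $n$ is odd or $q$ is even. Then $\mathrm{rk}(\mathrm{PSL}_n(q))$ contains $n-1$ and every $r$ with $6\le r\le n-1$. If $n\ge17$, the highest rank of $\mathrm{PSL}_n(q)$ is exactly $n-1$.*

**Theorem C.** *There is an absolute constant $C$ such that every finite simple classical group $G$ with natural module of dimension $n$ is a string C-group of every rank $r$ with $3\le r\le n/2-C$. If $G$ is unitary with $n$ odd or $q$ even, or orthogonal with $nq$ odd, this holds for $3\le r\le n-C$. One may take $C=4003$.*

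Orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic. The constant $C$ has not been optimised. The theorems have the following consequences.

1. For each $r\ge3$, every simple classical group of dimension at least $2r+2C$, over any finite field, is the group of a regular polytope of rank $r$. None of dimension less than $r-4$ is.
2. For even $n\ge18$ and $e\ge2$, Theorem A and [BL] give $\mathrm{rk}(\mathrm{Sp}_n(2^e))=\{3,\dots,n+1\}$. So the bounds $n+1$ and $n-1$ in Theorem A are both sharp.
3. For the groups in Theorem B with $n\ge2C+10$, we have $\mathrm{rk}(\mathrm{PSL}_n(q))=\{3,\dots,n-1\}$. For these groups and those in item 2, this confirms the conjecture of [BL] that $\mathrm{rk}(G)$ is an interval for every finite simple $G\ne\mathrm{Alt}(11)$.
4. The unitary and orthogonal groups singled out in Theorem C have highest rank $n-O(1)$.

For the remaining classical groups, the highest rank is determined here only up to a factor $2+o(1)$.

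## 2. The upper bounds

Let $V$ be an $n$-dimensional space over $\Bbbk$. A *string* of length $r$ on $V$ is a sequence $x_1,\dots,x_r\in\mathrm{GL}(V)$ such that:

* $x_i^2=1$ for all $i$;
* the $x_i$ generate an irreducible group;
* the commutator $[x_i,x_j]$ is scalar if and only if $|i-j|\ne1$.

These scalars are necessarily $\pm1$. Reversing the order, changing signs and passing to $V^*$ all take strings to strings.

**Theorem 2.1.** *Every string has $r\le\min(2n,n+4)$. If $r\ge n\ge17$, then $r\le n+1$ and $V\cong V^*$ as modules for $\langle x_1,\dots,x_r\rangle$.*

This implies Theorem A. Consecutive generators of $G$ cannot commute, since $G$ would then be a product of two commuting non-trivial normal subgroups. As $\Bbbk$ is algebraically closed, the generators therefore lift to a string.

### 2.1. Chains of subspaces

Put $G_{\le i}=\langle x_1,\dots,x_i\rangle$ and $G_{\ge i}=\langle x_i,\dots,x_r\rangle$. Let $U\ne0$ be a $G_{\ge t}$-invariant subspace. For $i\ge t-2$, let $Z_i=Z_i(U)$ be the span of $G_{\le i}U$. This is a linear analogue of the chain of faces in Wythoff's construction.

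The space $Z_i$ is invariant under every $x_l$ with $l\ne i+1$. So $Z_i=Z_{i+1}$ only if $Z_i=V$. Also, $[x_j,x_{j+1}]$ commutes with $G_{\le j-2}$ and is not scalar on $V$. Hence:

$(*)$ If $j\ge t$ and $[x_j,x_{j+1}]$ is scalar on $U$, then it is scalar on $Z_{j-2}$, and $Z_{t-2}\subsetneq\dots\subsetneq Z_{j-1}$.

**Lemma 2.2.** *Let $t\in\{3,4\}$ and $r>t$. Let $U$ be an irreducible $G_{\ge t}$-submodule with $\dim U\le n/2$. Then one of the following holds.*

(a) *$[x_{r-1},x_r]$ is scalar on $U$.*

(b) *There are integers $d,e\ge2$ with $de\le n$, and a string of length at least $r-d-2$ in dimension $e$.*

*Proof.* If no $[x_j,x_{j+1}]$ with $j\ge t$ is scalar on $U$, then $x_t,\dots,x_r$ is a string on $U$, and (b) holds with $d=2$. Otherwise take the largest such $j$. We may assume $j\le r-2$.

Let $U'$ be an irreducible $G_{\ge j+1}$-submodule of $U$, of dimension $e$. On $U$, the groups $\langle x_t,\dots,x_j\rangle$ and $G_{\ge j+1}$ commute modulo scalars. So $U$ is a sum of translates of $U'$ by the first group, and each translate is an irreducible $G_{\ge j+1}$-module.

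A commutator $[x_l,x_{l+1}]$ with $l>j$ that was scalar on $U'$ would be the same scalar on all these translates, contrary to the choice of $j$. So $x_{j+1},\dots,x_r$ is a string on $U'$, and $e\ge2$.

Likewise, each $Z_i$ with $i\le j-1$ is a sum of irreducible $G_{\ge j+1}$-modules of dimension $e$, so $e$ divides $\dim Z_i$. The chain in $(*)$ has $d=j-t+2\ge2$ terms. Thus $de\le n$ and $r-j\ge r-d-2$. ∎

We prove $r\le\min(2n,n+4)$ by induction on $n$. We may assume $r\ge5$.

The non-scalar element $c=[x_1,x_2]$ commutes with the non-abelian group $G_{\ge4}$, so $n\ge3$. For an eigenvalue $\lambda$ of $c$, the kernel and image of $c-\lambda$ are non-zero $G_{\ge4}$-submodules, and one of them has dimension at most $n/2$. So Lemma 2.2 applies with $t=4$.

In case (a), $(*)$ gives $r\le n+3\le2n$. In case (b), induction gives
$$r\le d+2+2e\le de+4\le n+4\le2n.$$
This completes the induction. It now also follows that in case (b) we have $r\le d+e+6\le n/2+8$.

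### 2.2. Long strings

**For the rest of Section 2, assume $r\ge n\ge17$.** Then case (b) of Lemma 2.2 never occurs. We will use the fact that, in characteristic not $2$, two invertible maps can anticommute only on a space of even dimension.

*Non-consecutive terms commute.* The argument above gives a chain $Z_2\subsetneq\dots\subsetneq Z_{r-2}$ of non-zero spaces. For any $i,j$, at least $r-5$ of them are invariant under both $x_i$ and $x_j$. If $[x_i,x_j]=-1\ne1$, then $n\ge2(r-5)$, a contradiction.

Choose the signs of $x_1$ and $x_r$ so that
$$P=(x_1-1)V\quad\text{and}\quad Q=(x_r-1)V$$
have dimension at most $n/2$. This is automatic in characteristic $2$. Put $K=\ker(x_r-1)$. The space $P$ is invariant under every $x_l$ with $l\ne2$, and $Q$ is invariant under every $x_l$ with $l\ne r-1$.

**Lemma 2.3.** *We have $P\cap Q=0$, $P\subseteq K$ and $\dim P+\dim Q\le n-r+3$.*

*Proof.* Let $U$ be any irreducible $G_{\ge3}$-submodule of $P$. By Lemma 2.2 and $(*)$, we have $U=Z_1\subsetneq\dots\subsetneq Z_{r-2}$, and $[x_{r-1},x_r]$ is scalar on $Z_{r-3}$. This scalar is $1$, since otherwise $n\ge2(r-3)$.

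By Schur's lemma $x_r$ is scalar on $U$, and hence on $Z_{r-2}$. As $\dim Z_{r-2}\ge r-2>n/2$, we get $Z_{r-2}\subseteq K$. Thus $\dim Q\le2$, and by symmetry $\dim P\le2$.

Suppose that $X=P\cap Q\ne0$. The space $X+x_{r-1}X$ equals $X$ or $P$, and in either case it is $G_{\ge3}$-invariant. Choose $U$ inside it. Then $Z_{r-3}$ lies in the $G_{\le r-3}$-invariant space $Q+x_{r-1}Q$. This gives $r-3\le4$, a contradiction.

So $(x_r-1)P\subseteq P\cap Q=0$. The chain $P=Z_1(P)\subsetneq\dots\subsetneq Z_{r-2}(P)\subseteq K$ now gives the inequality. ∎

In particular $r\le n+1$. Reversing the string if necessary, we may assume that $\dim P=1$ and $\dim Q\in\{1,2\}$.

### 2.3. Self-duality

Let $P^\dagger,Q^\dagger,K^\dagger$ be the subspaces of $V^*$ defined in the same way as $P,Q,K$. On $W=V\oplus V^*$ consider the invariant non-degenerate alternating form
$$\omega\big((v,\xi),(v',\xi')\big)=\xi(v')-\xi'(v).$$
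Directly from the definition,
$$\omega(hw,w)=0\quad\text{for all }w\in W\text{ and all }h\in\mathrm{GL}(V)\text{ with }h^2=1.\tag{1}$$

Write $P=\langle a\rangle$ and $P^\dagger=\langle\varphi\rangle$. Each $x_l$ with $l\ne2$ acts on these two lines by the same sign. After changing signs of $x_3,\dots,x_{r-1}$, we may assume that $G_{\ge3}$ fixes $u_1=(a,\varphi)$. Put
$$u_i=x_iu_{i-1}\quad(2\le i\le r),\qquad S_i=\langle u_1,\dots,u_i\rangle,\qquad S=S_r.$$
Then
$$x_lu_i=u_i\ \ (l\ge i+2),\qquad x_{i+1}u_i=u_{i+1},\qquad x_iu_i=u_{i-1}\ \ (i\ge2),\qquad x_1u_1=-u_1.\tag{2}$$
In particular, $x_iS_i=S_i$ and $x_{i+1}S_i\subseteq S_{i+1}$.

**Lemma 2.4.** *If $h$ is $1$, or $x_l$, or $x_lx_m$ with $|l-m|\ge2$, then $\omega(hS,S)=0$.*

*Proof.* We show that $\omega(hu_i,u_j)=0$ by induction on the number of factors of $h$. By (1), we may assume $i<j$. If $h$ has a factor $x_l$ with $l\ge i$, then (2) removes that factor.

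Otherwise $h$ commutes with $G_{\ge i+1}$. So $G_{\ge i+2}$ fixes $hu_i$, and $(x_{i+1}h)^2=1$. Hence, by (1),
$$\omega(hu_i,u_j)=\omega(hu_i,u_{i+1})=\omega(x_{i+1}hu_i,u_i)=0.\qquad∎$$

Let $a_i$ be the $V$-component of $u_i$. From now on $Z_i=Z_i(P)$ and $Z_0=0$.

**Lemma 2.5.** *The vectors $a_1,\dots,a_{r-1}$ are linearly independent. So are the $V^*$-components of $u_1,\dots,u_{r-1}$.*

*Proof.* Since $Z_{r-2}\subseteq K$, the chain $Z_0\subset\dots\subset Z_{r-1}$ is strictly increasing. As $n\le r$, each step raises the dimension by at most $2$. We prove by induction, for $1\le i\le r-2$, that
$$Z_i=Z_{i-1}+\mathrm{span}(G_{\le i-1}a_i)\quad\text{and}\quad a_{i+1}\notin Z_i.$$

The equality holds for $i=1$. Given the equality for $i$, we have
$$x_{i+1}Z_i=Z_{i-1}+\mathrm{span}(G_{\le i-1}a_{i+1}).$$
As $Z_i$ is not $x_{i+1}$-invariant, $a_{i+1}\notin Z_i$.

If $Z_i+\langle a_{i+1}\rangle$ is $G_{\le i}$-invariant, then it equals $Z_i+x_{i+1}Z_i$, and hence equals $Z_{i+1}$. If it is not, then $G_{\le i}a_{i+1}$ spans at least two dimensions modulo $Z_i$. In both cases the equality follows for $i+1$. The same proof applies to $V^*$. ∎

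Call a subspace $L\subseteq W$ *flat* if $\omega(L,L)=0$ and $\omega(x_lL,L)=0$ for all $l$. A flat subspace of dimension $n$ equals its own perpendicular space, and so is invariant.

**Suppose, for a contradiction, that $V\not\cong V^*$.** Then $u_1$ generates the module $W$. Consequently,
$$\text{every flat subspace containing }u_1\text{ has dimension less than }n.\tag{3}$$
By Lemmas 2.4 and 2.5, it follows that $r=n$ and that $S=S_{r-1}$ has dimension $n-1$.

We shall prove that
$$x_lS\perp x_{l+1}S\quad\text{for }1\le l\le r-1.\tag{4}$$
This gives the desired contradiction. Indeed, by (4) and Lemma 2.4, the space $S^+=S+\sum_lx_lS$ is totally isotropic. It is larger than $S$, since $S$ is not invariant, so it has dimension $n$. On $S^+$, the alternating form $\omega(x_l\,\cdot\,,\cdot)$ has the hyperplane $S$ in its radical, and therefore vanishes. So $S^+$ is flat, contrary to (3).

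Call $l$ *good* if $x_lS=S$. The assertion in (4) holds whenever $l$ or $l+1$ is good, and $r-1$ is good. We use the following criterion for $l\le r-2$:
$$\text{if }x_l\tau\in S_{l+1}\text{ for some }\tau\in S_{l+1}\setminus S_l,\text{ then }l\text{ is good.}\tag{5}$$
To see this, note that the hypothesis gives $x_lS_{l+1}=S_{l+1}$. For $i>l+1$ we then have $x_lu_i=x_i\cdots x_{l+2}x_lu_{l+1}\in S_i$.

**Case 1: $\dim Q=1$.** Choose $0\ne v_r\in Q\oplus Q^\dagger$ with $\omega(u_{r-1},v_r)=0$. Put $v_j=x_jv_{j+1}$ and $T_j=\langle v_j,\dots,v_r\rangle$. For $l\le j-2$, the element $x_l$ is scalar on $T_j$. By the proofs of Lemmas 2.4 and 2.5 applied to the reversed string, $T_j$ is flat of dimension $r-j+1$ for $j\ge2$.

We have $\omega(u_i,v_j)=0$ whenever $i\le j$ and $j\ge2$:

* For $j\ge i+2$, it equals $\omega(u_i,v_r)$. This is zero because $x_r$ fixes $u_i$ and $v_r\in(x_r-1)W$.
* For $j=i+1$, we have $\omega(u_i,v_{i+1})=\omega(u_{i+1},v_{i+2})=\dots=\omega(u_{r-1},v_r)=0$.
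* For $j=i<r$, it equals $\omega(u_{i-1},v_{i+1})=0$. Finally, $\omega(u_r,v_r)=-\omega(u_{r-1},v_r)=0$.

Let $3\le s\le r-1$ and $i\le s<j$. Then $\omega(x_lu_i,v_j)=0$ for every $l$. For $l\ge i$ this follows from (2), and for $l<i$ it follows from $x_lv_j=\pm v_j$. Hence $S_s+T_{s+1}$ is flat.

Since $\dim S_s+\dim T_{s+1}=n$, (3) gives a non-zero $\tau\in S_s\cap T_{s+1}$. Let $m$ be minimal with $\tau\in S_m$. Then $\tau$ is an eigenvector of $x_l$ for $l\ge m+2$ and for $l\le s-1$. As $W$ has no invariant line, $m\in\{s-1,s\}$. By (5), $m-1$ is good.

So one of $s-2$ and $s-1$ is good for every such $s$. This proves (4).

**Case 2: $\dim Q=2$.** Here $\dim Z_i=i$ for $i\le r-2$, and $Z_{r-2}=K$. The same holds in $V^*$. So $S_{r-2}$ is the graph of a linear bijection $\theta:K\to K^\dagger$.

The projection of $S$ to $V$ is the hyperplane $H=K+x_{r-1}K$. It is invariant under $G_{\le r-3}$ and $x_{r-1}$. It is also invariant under $x_r$, because $S=S_r$. Hence it is not invariant under $x_{r-2}$.

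For $l\le r-3$ we have
$$x_lS\subseteq S^\perp\cap(H\oplus V^*)=S+(0\oplus\operatorname{ann}H),$$
and the last space is totally isotropic. So to prove (4) it suffices to show that $r-3$ is good.

Write $x_{r-3}u_{r-2}=w+(0,\mu)$ with $w\in S_{r-2}$. Then $\mu\in K^\dagger\cap\operatorname{ann}H$. If $\mu=0$, we are done by (5).

Otherwise $\mu$ is not an eigenvector of $x_{r-2}$, so $\mu$ and $x_{r-2}\mu$ span $\operatorname{ann}K=Q^\dagger$. Thus $Q^\dagger\subseteq K^\dagger$. This forces $(x_r-1)^2=0$, so the characteristic is $2$ and $Q\subseteq K$. Since $S_{r-2}$ is totally isotropic and $K^\dagger$ annihilates $Q$, we get $\theta Q=Q^\dagger$.

The space $Q\cap Z_{r-3}$ is non-zero and invariant under every $x_l$ with $l\ne r-2$. It is therefore not invariant under $x_{r-2}$. So it is a line $\langle y\rangle$, and $y$ and $z=x_{r-2}y$ form a basis of $Q$.

Recall that $x_{r-2}$ preserves $S_{r-2}$ and that $x_{r-3}$ preserves $S_{r-3}$. Hence $x_{r-2}$ swaps $\theta y$ and $\theta z$, while $x_{r-3}$ fixes $y$ and $\theta y$. Since $x_{r-3}$ is unipotent,
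$$x_{r-3}z=z+\kappa y,\qquad x_{r-3}\theta z=\theta z+\kappa'\theta y$$
for some scalars $\kappa,\kappa'$. These scalars are the traces of $x_{r-2}x_{r-3}$ on $Q$ and on $Q^\dagger$.

Now $Q^\dagger$ is dual to $V/K\cong Q$ as a $G_{\le r-2}$-module, and $x_{r-2}x_{r-3}$ is conjugate to its inverse in $G_{\le r-2}$. So $\kappa=\kappa'$. Criterion (5) with $\tau=(z,\theta z)$ shows that $r-3$ is good.

This completes the proof of Theorem 2.1, and hence of Theorem A. ∎

## 3. Adding one generator to a symmetric group

Let $\ell\ge5$ be odd and $r\ge4$. Put
$$\Delta_k=\mathbb Z/\ell\ \sqcup\ \{p_3,\dots,p_k\}\quad(2\le k\le r-1),\qquad\Delta=\Delta_{r-1}.$$
Let $\rho_1$ and $\rho_2$ act on $\mathbb Z/\ell$ by $j\mapsto-j$ and $j\mapsto1-j$ respectively, fixing the points $p_i$. Put $\rho_3=(0\ p_3)$ and $\rho_i=(p_{i-1}\ p_i)$ for $4\le i\le r-1$. These generators of $\mathrm{Sym}(\Delta)$ come from [FL1]. Let $D=\langle\rho_1,\rho_2\rangle$, the symmetry group of the $\ell$-gon.

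**Lemma 3.1.** *Let $\mathrm{Sym}(\Delta)$ act linearly on $V$, faithfully modulo scalars. Let $\rho_0\in\mathrm{GL}(V)$ be an involution with the following properties.*

(i) *$\rho_0$ commutes with $\rho_2,\dots,\rho_{r-1}$ and is not a scalar multiple of a permutation.*

(ii) *If $2\le k\le r-2$ and $\mu\pi\in\langle\rho_0,\dots,\rho_k\rangle$, with $\mu$ scalar and $\pi\in\mathrm{Sym}(\Delta)$, then $\mu=1$ and $\pi\in\mathrm{Sym}(\Delta_k)$.*

(iii) *$\langle\rho_0,\rho_1,\rho_2\rangle\cap\mathrm{Sym}(\Delta_2)=D$.*

*Then $\rho_0,\dots,\rho_{r-1}$, taken modulo scalars, generate a string C-group of rank $r$.*

*Proof.* Let $[i,k]$ denote $\langle\rho_i,\dots,\rho_k\rangle$ modulo scalars. By [MS, Proposition 2E16] and induction, it suffices to show that
$$[i,k-1]\cap[i+1,k]=[i+1,k-1]\quad\text{for all }i<k.$$
This is clear for $k=i+1$.

Write $\rho_2=\alpha\cdot(0\ 1)$, so that $\alpha=(\rho_2\rho_3)^3$. For $k\ge3$ we have
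$$[1,k]=\mathrm{Sym}(\Delta_k),\qquad[2,k]=\langle\alpha\rangle\times\mathrm{Sym}\{1,0,p_3,\dots,p_k\}.$$
For $i\ge3$, the group $[i,k]$ is the full symmetric group on the points it moves.

So for $i\ge1$ and $k\ge\max(4,i+2)$, the stabiliser of $p_k$ in $[i+1,k]$ is $[i+1,k-1]$, and the equality follows. For $(i,k)=(1,3)$, the intersection lies in the stabiliser in $D$ of $\{0,1\}$, which is $\langle\rho_2\rangle$.

For $(i,k)=(0,2)$, the intersection lies in the centraliser of $\rho_3$ in $D$, which is $\langle\rho_1\rangle$. For $i=0$ and $k\ge3$, use (ii) and (iii). ∎

## 4. Proof of Theorem B

Take $\ell=5$ and $r=n-1$, so that $|\Delta|=n+1$. Let $\delta_j$ ($j\in\Delta$) be the standard basis of $\mathbb F_q^\Delta$, and let $V$ be the hyperplane of vectors with coordinate sum zero. The dot product identifies $V^*$ with $\mathbb F_q^\Delta$ modulo constant vectors.

If $q$ is prime, let $\lambda=0$. Otherwise let $\lambda$ generate $\mathbb F_q$ over its prime field. In both cases $\eta=1+3\lambda$ is non-zero. Define
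$$v=2\delta_3-\delta_2-\delta_4,\qquad f=\delta_3+\lambda(\delta_2+\delta_3+\delta_4),\qquad\rho_0x=x-(f\cdot x)v.$$
As $f\cdot v=2$, the map $\rho_0$ is an involution of $V$. It commutes with $\rho_2,\dots,\rho_{r-1}$, since these fix $v$ and $f$. Put $\Gamma=\langle\rho_0,\mathrm{Sym}(\Delta)\rangle$.

**Generation.** Write $\sigma=x_2+x_3+x_4$. The element $z=(2\ 4)\rho_0$ acts on the coordinates $2,3,4$ by
$$(x_2,x_3,x_4)\mapsto\big(-x_2+(1+\lambda)\sigma,\ -x_3-2\lambda\sigma,\ -x_4+(1+\lambda)\sigma\big),$$
and it preserves $\sigma$. Let $z'$ be its conjugate by $(2\ 3)$, and let $u=\delta_2-\delta_3$. Then
$$zz'x=x+\eta\sigma u.$$

Let $X$ be the additive group of linear forms $\xi$ on $V$ such that $\xi(u)=0$ and the map $x\mapsto x+\xi(x)u$ lies in $\Gamma$. It contains $\eta\sigma$, and it is invariant under the stabiliser of $u$ in $\Gamma$. Put $\Delta'=\Delta\setminus\{2,3\}$ and
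$$\Lambda=\{\beta\in\mathbb F_q:\ \beta(x_c-x_d)\in X\text{ for all }c,d\in\Delta'\}.$$
Subtracting images of $\eta\sigma$ under $\mathrm{Sym}(\Delta')$ shows that $\eta\in\Lambda$.

Let $\beta\in\Lambda$, and let $c,d,e,g\in\Delta'$ be distinct. Take the conjugate of $\rho_0$ in which $c,d,e$ replace $3,2,4$, and apply it to $\beta(x_d-x_g)$. This shows that
$$\beta\big(x_c+\lambda(x_c+x_d+x_e)\big)\in X.\tag{6}$$
Subtracting the image of this form under $(e\ g)$ gives $\beta\lambda\in\Lambda$. Hence $\Lambda=\mathbb F_q$.

The form in (6) has coefficient sum $\beta\eta$. So $X$ contains all multiples of $x_c$ for $c\in\Delta'$, and these forms span the annihilator of $u$. Thus $\Gamma$ contains every transvection with centre $\langle u\rangle$, and by conjugation every transvection with centre $\langle\delta_j-\delta_0\rangle$. These include all elementary matrices with respect to a basis of $V$. Therefore $\Gamma\ge\mathrm{SL}(V)$.

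Each generator has determinant $\pm1$, which is an $n$-th power by hypothesis. So the image of $\Gamma$ modulo scalars is exactly $\mathrm{PSL}_n(q)$.

**The intersection property.** Condition (i) of Lemma 3.1 is now clear. Condition (ii) holds because $\langle\rho_0,\dots,\rho_k\rangle$ fixes the coordinate form $x_j$ for each $j\notin\Delta_k$, and no two coordinate forms are proportional on $V$.

For (iii), let $A$ be the adjacency matrix of the pentagon $\mathbb Z/5$. Then $v=(2-A)\delta_3$ and $f=(1+\lambda+\lambda A)\delta_3$. Consider the following subspace of $V\oplus V^*$:
$$R=\mathrm{span}\{(dv,df):d\in D\}=\big\{\big((2-A)y,\ (1+\lambda+\lambda A)y\big):y\in\mathbb F_q^{\mathbb Z/5}\big\}.$$
It is $D$-invariant. As $A$ is symmetric and commutes with $D$, we have $f\cdot dv=df\cdot v$. Hence
$$\rho_0(dv,df)=(dv,df)-(f\cdot dv)(v,f),$$
so $R$ is also $\rho_0$-invariant.

Let $\pi\in\mathrm{Sym}(\Delta_2)$ preserve $R$. Vectors supported on $\mathbb Z/5$ embed in $V^*$, and $\lambda$ times the first component of an element of $R$, plus the second, equals $\eta y$. So $\pi$ sends the element with parameter $y$ to the element with parameter $\pi y$. This gives $\pi A=A\pi$, so $\pi\in D$.

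By Lemma 3.1, $n-1\in\mathrm{rk}(\mathrm{PSL}_n(q))$.

**Other ranks.** We use the rank reduction theorem [BL, Corollary 1.2]. It says the following. Suppose that $s_0,\dots,s_{t-1}$ is a string C-group with $t\ge4$, that no two consecutive generators commute, and that $s_2s_3$ has odd order. Then $s_1,s_0s_2,s_3,\dots,s_{t-1}$ generates the same group as a string C-group of rank $t-1$.

Apply this repeatedly to $\rho_{r-1},\dots,\rho_0$. The non-commutation condition holds by simplicity. At rank $t\ge7$ the relevant product is $\rho_{t-3}\rho_{t-4}$, which has order $3$. This gives all ranks down to $6$.

Finally, the natural module of $\mathrm{SL}_n(q)$ is not self-dual for $n\ge3$. So for $n\ge17$, Theorem A excludes all ranks above $n-1$. ∎

## 5. Proof of Theorem C

### 5.1. Classical groups

Let $V$ be the natural module of $G$, with its non-degenerate alternating, Hermitian or quadratic form. For $G=\mathrm{PSL}_n(q)$, we use the standard identification of $\mathrm{GL}_n(q)$ with the unitary group of a free Hermitian module of rank $n$ over $\mathbb F_q\times\mathbb F_q$, where conjugation swaps the factors. In that case non-degenerate subspaces are understood to be free submodules, and dimension means rank.

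For a non-degenerate subspace $U$, let $\Omega(U)$ be the derived group of its isometry group, acting trivially on $U^\perp$. Then $G$ is $\Omega(V)$ modulo scalars. We use the following standard facts [HO, T, S].

* A non-degenerate space of dimension $d$ has Witt index at least $d/2-1$. It embeds in every non-degenerate space of the same kind and of larger dimension.
* If $\dim U\ge9$, then $\Omega(U)$ is perfect and is generated by two elements.
* For singular $u$ and $w\perp u$, the *Eichler transformations* are the isometries
$$E(u,w):x\mapsto x+(x,u)w-\varepsilon(x,w)u-\mu(x,u)u.$$
In the symplectic case $\varepsilon=-1$ and $\mu$ is arbitrary. In the unitary case $\varepsilon=1$ and $\mu+\bar\mu=(w,w)$. In the orthogonal case $\varepsilon=1$ and $\mu$ is the value of the quadratic form at $w$.
* If $\dim U\ge9$ and $u,u'\in U$ form a hyperbolic pair, then the $E(u,w)$ and $E(u',w)$ with $w\in U\cap\langle u,u'\rangle^\perp$ generate $\Omega(U)$. They form the unipotent radicals of two opposite parabolic subgroups.

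**Lemma 5.1.** *Let $U$ and $U_1,\dots,U_s$ be non-degenerate subspaces of dimension at least $9$ containing a common hyperbolic plane $P$. If $U\subseteq\sum U_i$, then $\Omega(U)\le\langle\Omega(U_1),\dots,\Omega(U_s)\rangle$.*

*Proof.* Let $u,u'$ be a hyperbolic pair spanning $P$. Each $w\in U\cap P^\perp$ is a sum of vectors $w_i\in U_i\cap P^\perp$. The product of the $E(u,w_i)$ has the form $E(u,w)$. Two choices of $\mu$ differ by an element $E(u,0)\in\Omega(U_1)$. The same holds for $u'$. ∎

### 5.2. The construction

Rank $3$ is known, so let $r\ge4$. Put $m=1$ for the groups singled out in Theorem C, and $m=2$ otherwise. Assume $r\le n/m-4003$.

Choose a non-degenerate $m$-dimensional space $M$ such that swapping two orthogonal copies of $M$ in $V$ induces an element of $G$. This is possible:

* For $m=2$, any $M$ works, except in the orthogonal case with $q$ odd. There we take $M$ with an orthonormal basis, so that the swap is a product of two conjugate reflections.
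* For $m=1$ in the unitary case, the swap or its negative has determinant $1$.
* For $m=1$ in the orthogonal case, the negatives of one of the two classes of reflections lie in $\Omega(V)$. Choose $M$ so that the swap belongs to that class.

Let $c\in\{3,5\}$ be prime to $q$. Let $b$ be the largest odd integer with $m(cb+r-3)<n$. Then $b\ge801$. Take $\ell=cb$ in Section 3, and write
$$V=M^\Delta\perp T,\qquad1\le\dim T\le20.$$
The group $\mathrm{Sym}(\Delta)$ permutes the copies of $M$ and fixes $T$ pointwise.

For a $c$-subset $B\subseteq\Delta$, let $M_B$ be the space of vectors of $M^\Delta$ that are constant on $B$ and zero elsewhere. It is a copy of $M$ with the form multiplied by $c$, so it is non-degenerate.

A *window* is an ordered list of $42$ disjoint $c$-subsets of $\Delta$. We identify it with the sum of the corresponding spaces $M_B$. All windows are then canonically isometric to one space $W_0$, whose Witt index is at least $20$. Windows are called *disjoint* if their underlying subsets of $\Delta$ are disjoint.

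For disjoint windows $X,Y$ and $g\in\Omega(W_0)$, let $s(g;X,Y)$ be the isometry that acts on $X\perp Y$ as
$$(x,y)\mapsto(g^{-1}y,gx)$$
and trivially on the orthogonal complement. It is an involution. Choose generators $g_1,g_2$ of $\Omega(W_0)$, and put $g_0=g_3=1$.

For $i\in\mathbb Z/b$, let $B_i\subseteq\mathbb Z/\ell$ be the residue class of $i$ modulo $b$. These $c$-sets are permuted by $D$, and $\rho_2B_i=B_{1-i}$. From $B_2,\dots,B_{337}$ form eight disjoint windows $X_i,Y_i$ ($0\le i\le3$). Together with their images under $\rho_2$, they make sixteen disjoint windows. Put
$$s_i=s(g_i;X_i,Y_i),\qquad y_i=s_i\cdot\rho_2s_i\rho_2.$$
Each $y_i$ is an involution commuting with $\rho_2$. Being a commutator of isometries, it lies in $\Omega(V)$.

To involve $T$, choose a basis $t_1,\dots,t_d$ of $T$. Choose also a basis $z_1,\dots,z_d$ of a totally singular subspace of $X_3$. Put
$$e_j=z_j+\rho_2z_j,\qquad h=\prod_jE(e_j,t_j).$$
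The element $h$ commutes with $\rho_2$, since $\rho_2$ fixes all $e_j$ and $t_j$. It is supported on $T\perp X_3\perp\rho_2X_3$, meaning that it is trivial on the orthogonal complement of this space. For $t\in T$ we have $h^{-1}t=t+e(t)$, where $e(t)=\varepsilon\sum_j(t,t_j)e_j$. The map $e:T\to X_3\perp\rho_2X_3$ is injective.

Define
$$\rho_0=y_0\,y_1\,y_2\,(hy_3h^{-1}).$$
The four factors have mutually orthogonal supports, so $\rho_0$ is an involution in $\Omega(V)$. Since $y_3$ fixes $T$ pointwise and moves $e(T)$ into $Y_3\perp\rho_2Y_3$, we have $h^{-1}T\cap y_3h^{-1}T=0$. Therefore
$$T\cap\rho_0T=0.\tag{7}$$

### 5.3. The intersection property

The involution $\rho_0$ commutes with $\rho_2$. It commutes with $\rho_3,\dots,\rho_{r-1}$, since these fix its support pointwise. By (7), it is not a scalar multiple of a permutation. So condition (i) of Lemma 3.1 holds.

Condition (ii) holds because $\langle\rho_0,\dots,\rho_k\rangle$ fixes pointwise the copies of $M$ indexed by $\Delta\setminus\Delta_k$.

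For (iii), put $U=T+\sum_iM_{B_i}$. This space is invariant under $\rho_0$ and $D$, and $\rho_0$ acts trivially on $V/U$. So if $\pi\in\langle\rho_0,\rho_1,\rho_2\rangle$ is a permutation, there is $\gamma\in D$ such that $\gamma^{-1}\pi$ acts trivially on $V/U$.

If $\gamma^{-1}\pi\ne1$, then $U\cap M^\Delta$ contains a vector with exactly two non-zero coordinates. This is impossible because $c\ge3$. So $\pi\in D$, and Lemma 3.1 applies.

### 5.4. Generation

It remains to show that $\Gamma=\langle\rho_0,\mathrm{Sym}(\Delta)\rangle$ contains $\Omega(V)$.

*Step 1: $\Omega(X)\le\Gamma$ for every window $X$.* Since $b\ge18\cdot42$, there are two further disjoint windows $X,Y$, disjoint from the sixteen. For $i\in\{0,1,2\}$, choose a permutation $\pi$ that carries $X_i,Y_i$ to $X,Y$ and fixes the points of the other fourteen windows. Then
$$\rho_0\cdot\pi\rho_0\pi^{-1}=s(g_i;X_i,Y_i)\,s(g_i;X,Y).$$
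By conjugation, $\Gamma$ contains $s(g_i;X,Y)\,s(g_i;X',Y')$ for *any* four disjoint windows $X,Y,X',Y'$.

Multiplying the element for $g_0=1$ by the element for $g_i$ gives the element acting as $(g_i,g_i^{-1},g_i,g_i^{-1})$ on these four windows. The two such elements with $i=1,2$ generate a subgroup of $\Gamma$ that induces $\Omega(X)$ on $X$.

Form two such subgroups, using the same $X$ and otherwise disjoint windows. Their mutual commutator subgroup is $\Omega(X)'=\Omega(X)$.

*Step 2: $\Omega(M^\Delta)\le\Gamma$.* Fix three disjoint $c$-sets with union $I$. Choose a hyperbolic plane $P$ in the sum of the three corresponding spaces $M_B$. Since $c$ is prime to $q$, the spaces $M_B$ with $B\subseteq\Delta\setminus I$ span $M^{\Delta\setminus I}$. Lemma 5.1, applied to the windows that contain the three fixed sets, gives $\Omega(P\perp M^{\Delta\setminus I})\le\Gamma$.

By conjugation, $\Omega(M^J)\le\Gamma$ for every $J\subseteq\Delta$ of size $|\Delta|-3c$. Apply Lemma 5.1 to those $M^J$ for which $J$ contains three fixed points. This gives $\Omega(M^\Delta)\le\Gamma$.

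*Step 3: $\Omega(V)\le\Gamma$.* By Step 2, $\Gamma$ contains $\Omega(T^\perp)$ and $\Omega(\rho_0T^\perp)$. By (7), $T^\perp+\rho_0T^\perp=V$. Both spaces contain every window disjoint from the original sixteen, so they share a hyperbolic plane. Lemma 5.1 gives $\Omega(V)\le\Gamma$.

All the generators induce elements of $G$. So the image of $\Gamma$ modulo scalars is $G$, and $r\in\mathrm{rk}(G)$. ∎
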